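# Lattice map for Anderson t-motives: the exact neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(A)$ be the t-motive of dimension $n$ and rank $2n$ on which $T$ acts as $\theta+A\tau+\tau^2$. Grishkov and Logachev proved that for small $A$ it has a lattice, whose Siegel matrix is a local coordinate. We find the largest balls on which these statements hold. For $n\ge2$ the lattice exists whenever
$$\deg A<\frac{q^2(q^n-1)}{(q+1)(q^n-2q+1)},$$
and this bound is exact for all $n$ and $q$. This solves a problem of Ehbauer, Grishkov and Logachev. For $\deg A<q^2/(q+1)$ the lattice map becomes an explicit algebraic map after an isometric change of variable. For $\deg A<q/(q+1)$ the Siegel matrix gives a similarity onto an open unit ball. These two radii are also exact. Method of the proof: we reduce division by $T$ to Artin–Schreier equations and estimate their coefficients by interpolation with additive polynomials.

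## 0. Introduction.

Every complex abelian variety is a quotient of a vector space by a lattice. For t-motives, their function field counterparts, this can fail. A t-motive $M$ having a lattice $L(M)$ of full rank is called uniformizable. We consider only t-motives over $\mathbb C_\infty$ whose nilpotent operator is $0$. We write $\deg=-\operatorname{ord}$, so $\deg\theta=1$. The degree of a matrix is the maximal degree of its entries.

In dimension 1 there is a complete answer.

**Theorem 0.1** ([Dr]). Drinfeld modules are uniformizable, and they are classified by their lattices.

For $A\in M_n(\mathbb C_\infty)$, let $M(A)$ be the t-motive defined by
$$Te_*=\theta e_*+A\tau e_*+\tau^2e_*.\tag{0.2}$$
It is pure, of dimension $n$ and rank $2n$. By [CM], every pure t-motive with these invariants has this form. Fix $\omega\in\mathbb F_{q^2}-\mathbb F_q$. Then $\omega I_n$ is a Siegel matrix of $L(M(0))$.

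**Theorem 0.3** ([GL], Theorem 0.9 and Proposition 2; $q$ odd). If $\deg A<-q/(q^2-1)$, then $M(A)$ is uniformizable. A Siegel matrix of its lattice is given by a power series $\mathcal S(A)$, which maps this ball bijectively onto a neighborhood of $\omega I_n$.

Further, let $\gamma\in GL_{2n}(\mathbb F_q[\theta])$ fix $\omega I_n$ and send $\mathcal S(A_1)$ to $\mathcal S(A_2)$. If $A_1,A_2$ are small enough in terms of $\gamma$, then $M(A_1)\cong M(A_2)$.

The second half of this theorem is contained in a general result of the theory of Hodge–Pink structures.

**Theorem 0.4** ([HJ]; see 5.2 below). Pure uniformizable t-motives with isomorphic lattices are isomorphic.

It remains to find the true range of the first half. This leads to

**Problem 0.5** ([EGL], Open problem 1.12). Find the least $C(n,q)$ such that $\operatorname{ord}A>C(n,q)$ implies that $M(A)$ is uniformizable.

For $n\ge2$, the bounds recorded in [EGL] are
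$$-\frac{q^2}{q-1}\le C(n,q)\le\frac q{q^2-1}.$$
The lower bound comes from the Anderson–Coleman example ([A], 2.2; [G], 5.9.9). It is shown in [EGL] to be exact among antidiagonal $2\times2$ matrices.

For $n\geq 2$ put
$$\rho_n=\frac{q^2}{q+1}\cdot\frac{q^n-1}{q^n-2q+1}.$$
Our main result holds for every prime power $q$.

**Theorem 0.6.**

(1) *Existence of the lattice.* Let $n\ge2$. If $\deg A<\rho_n$, then $M(A)$ is uniformizable. There is $A$ with $\deg A=\rho_n$ and $L(M(A))=0$. Hence $C(n,q)=-\rho_n$.

(2) *Description of the lattice.* There is a bijective analytic isometry $A\mapsto A^*$ of the ball $\deg A<q^2/(q+1)$ such that $L(M(A))$ is isomorphic to the lattice generated over $\mathbb F_q[\theta]$ by the $q^{2n}$ solutions $z\in\mathbb C_\infty^n$ of
$$(\theta+A^*\tau+\tau^2)z=0.$$
For every $n$, the closed ball of this radius has no such bijection.

(3) *Siegel matrices.* The series $\mathcal S(A)$ converges for $\deg A<q/(q+1)$ and is a Siegel matrix of $L(M(A))$. It maps this ball bijectively onto the ball $\deg(S-\omega I_n)<0$, and
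$$\deg(\mathcal S(A_1)-\mathcal S(A_2))=\deg(A_1-A_2)-\frac q{q+1}.$$
It does not converge on the closed ball $\deg A\le q/(q+1)$.

(4) *Other centers.* Let $M(A_0)$ be uniformizable, and let $S_0$ be a Siegel matrix of its lattice. Then $M(A)$ is uniformizable for $A$ near $A_0$. There is an analytic isomorphism between neighborhoods of $A_0$ and $S_0$ sending $A$ to a Siegel matrix of $L(M(A))$.

**Remark 0.6.A.** We have $\rho_2=q^2/(q-1)$, so the Anderson–Coleman example is a smallest one in dimension 2. The numbers $\rho_n$ decrease strictly to the radius in (2). The target ball in (3) is maximal, because the closed ball contains $0$, which is not a Siegel matrix. By Theorem 0.4, two matrices in the ball of (3) define isomorphic t-motives exactly when their images lie in one $GL_{2n}(\mathbb F_q[\theta])$-orbit.

**Remark 0.6.B.** For Drinfeld modules, periods were computed as logarithms of torsion points in [EP] and [KP]. The proof of (2) starts from this idea. For $n=1$, parts (2) and (3) are close to known estimates for the $j$-invariant [Br].

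Part (4) is a supplement built from known ideas. Openness of the uniformizable locus is due to Böckle and Hartl [BH]. The nondegeneracy which we use is the de Rham isomorphism (see [HJ], [NP]). A related uniformization of moduli stacks is in [H].

We prove (4) for equations of any degree in $\tau$. Together with [CM] and [HJ], this gives Conjecture 0.6 of [GL].

**Corollary 0.7.** For every rank and dimension, the lattice map on pure uniformizable t-motives is injective and has open image.

Injectivity here is Theorem 0.4. A criterion for membership in the image, in terms of $\sigma$-bundles, is in [HJ], Section 7.

**Method of the proof.** A t-motive is uniformizable if repeated division by $T$ brings every point close to $0$. Division by $T$ reduces to $2n$ Artin–Schreier equations. They involve the matrix $X$ of $T$-torsion points and a dual matrix $Y$. Products of Frobenius twists of $X$ and $Y$ satisfy a simple recurrence, so they are easy to estimate. Interpolation converts these estimates into bounds for individual entries. This gives a norm for which division by $T$ contracts (Section 2). A cyclic example shows that the resulting constant is exact (Section 3).

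For (2) and (3) we show that the logarithms of the torsion points of $M(A)$ are, up to a linear map, the torsion points of another t-motive $M(A^*)$ (Section 4). Section 5 proves (4) and Corollary 0.7.

**0.8. Further research.** We do not describe the whole set of uniformizable $M(A)$. Nor do we have an analog of (2) for $q^2/(q+1)\le\deg A<\rho_n$, where torsion points can leave the domain of the logarithm.

## 1. Definitions.

Let $\mathcal O\subset\mathbb C_\infty$ be the ring of elements of degree $\le0$. The sign $\equiv$ means that the difference has negative degree. For a matrix $Z$ and $i\in\mathbb Z$, we obtain $Z^{(i)}$ by raising all entries to the power $q^i$. On series in $T$ this operation acts on coefficients only.

A t-motive of dimension $n$ is given by an operator
$$\phi=\theta+A_1\tau+\dots+A_k\tau^k,\qquad A_j\in M_n(\mathbb C_\infty),$$
where $\tau z=z^{(1)}$ for a column $z\in\mathbb C_\infty^n$. Its exponential $\operatorname{Exp}=\sum C_i\tau^i$ is entire and satisfies $\operatorname{Exp}\circ\,\theta=\phi\circ\operatorname{Exp}$. Thus
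$$C_0=I_n,\qquad(\theta^{q^i}-\theta)C_i=\sum_{j=1}^kA_jC_{i-j}^{(j)},\tag{1.1}$$
with $C_i=0$ for $i<0$. It is a bijective isometry of every sufficiently small ball about $0$.

The kernel $L$ of $\operatorname{Exp}$ is a free $\mathbb F_q[\theta]$-module whose rank is at most the rank $r$ of the t-motive. Equality holds if and only if $\operatorname{Exp}$ is surjective ([A], Theorem 4). This is the uniformizable case. Then $L$ is a lattice: it spans $\mathbb C_\infty^n$ and meets bounded sets in finite sets. If the columns of $(P_1,P_2)$ form a basis of $L$ and $P_1\in GL_n(\mathbb C_\infty)$, the corresponding Siegel matrix is $(P_1^{-1}P_2)^t$. The set of lattices has the quotient topology coming from Siegel matrices.

We call $\phi$ *monic* if $A_k=I_n$. By Lang's theorem, an operator with invertible $A_k$ is conjugate to a monic one. A monic operator defines a pure t-motive of rank $r=kn$. Apply Lang's theorem to its block companion matrix. We find that $V=\ker\phi$ has dimension $r$ over $\mathbb F_q$. Moreover, if the columns of $X$ form a basis of $V$, then the square matrix $\hat X$ with block rows $X,X^{(1)},\dots,X^{(k-1)}$ is invertible.

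**Lemma 1.2.** Let $\phi$ be monic. Let $\Lambda\subset L$ consist of elements of degree $\le R$, and suppose that $\operatorname{Exp}(\theta^{-1}\Lambda)=V$. Then $\phi$ is uniformizable, and $L$ is generated by $\Lambda$ and the elements of $L$ of degree $\le R-1$.

**Proof.** The map $l\mapsto\operatorname{Exp}(l/\theta)$ embeds $L/\theta L$ in $V$. Hence $L$ has rank $r$ and $L=\Lambda+\theta L$. If $l=l_0+\theta l_1$ with $l_0\in\Lambda$, then $\deg l_1\le\max(\deg l,R)-1$. Now iterate. $\square$

**1.3. Change of scale.** Choose $\mu$ with $\mu^{q^2-1}=\theta$. Then
$$\mu^{-1}(\theta+A\tau+\tau^2)\mu=\theta f_B,\qquad f_B=1+B\tau+\tau^2,\qquad B=\mu^{q-1}\theta^{-1}A.$$
In particular, $\deg B=\deg A-q/(q+1)$. In Sections 2–4 we use the operator $\theta f_B$, and $h\ge0$ denotes a number such that
$$\deg B\le(q^2-q)h.\tag{1.4}$$
The equation $X+BX^{(1)}+X^{(2)}=0$ implies $\deg X\le h$. It also gives
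$$X^{(m)}=K_mX+K'_mX^{(1)}.$$
Here $(K_0,K_1)=(I_n,0)$, $(K'_0,K'_1)=(0,I_n)$, and both sequences satisfy the recurrence $K_{m+2}=-B^{(m)}K_{m+1}-K_m$. By induction,
$$\deg K_m\le(q^m-q^2)h,\qquad\deg K'_m\le(q^m-q)h\qquad(m\ge1).\tag{1.5}$$

## 2. From a matrix $A$ to a contracting norm.

In Sections 2 and 3 we assume $n\ge2$ and put
$$\varepsilon=\frac2{q^n+1},\qquad\lambda=(q+1)(1-q\varepsilon).$$
Then $\lambda>0$ and
$$\rho_n=\frac q{q+1}+\frac{q^2-q}\lambda.\tag{2.0}$$

**Proposition 2.1.** Assume (1.4) with $h>0$. There are a basis $e_1,\dots,e_n$ of $\mathbb C_\infty^n$ and real numbers $w_1,\dots,w_n$ with the following property. Put
$$\Big\|\sum z_ce_c\Big\|=\max_c(\deg z_c+w_c).$$
Then every $z$ has a preimage $z'$ under $f_B$ with $\|z'\|\le\|z\|+\lambda h$.

This statement does not involve $\theta$. So until the end of its proof we rescale $\deg$ and assume $h=1$.

Write $\hat X^{-1}=(Y,Y')$, with blocks of size $2n\times n$. We have
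$$\hat X^{(1)}=\Phi\hat X,\qquad\Phi=\begin{pmatrix}0&I_n\\-I_n&-B\end{pmatrix}.$$
Hence $(Y,Y')=(Y^{(1)},Y'^{(1)})\Phi$. Therefore $Y'=-Y^{(-1)}$ and
$$XY=I_n,\qquad X^{(1)}Y=0,\qquad Y+Y^{(-1)}B^{(-1)}+Y^{(-2)}=0.\tag{2.2}$$
It follows that $X^{(m)}Y=K_m$ and $\deg Y^{(-1)}\le1$.

**Lemma 2.3.** If $\psi\in\mathbb C_\infty^{2n}$ satisfies $\psi-\psi^{(1)}=Yz$, then $f_B(X\psi)=z$. We can choose $\psi$ so that $\deg\psi_\nu\le\deg(Yz)_\nu$ for all $\nu$.

**Proof.** Since $X^{(1)}Y=0$ and $X^{(2)}Y=-I_n$, we have
$$(X\psi)^{(1)}=X^{(1)}\psi,\qquad(X\psi)^{(2)}=X^{(2)}\psi^{(1)}=X^{(2)}\psi+z.$$
This proves the first assertion. The equation $x-x^q=a$ has the root $\sum_{i\ge0}a^{q^i}$ if $\deg a<0$. Otherwise its roots have degree $(\deg a)/q$. $\square$

Call $y_1,\dots,y_r\in\mathbb C_\infty$ *orthogonal* if $\deg\sum a_\nu y_\nu=\max\deg(a_\nu y_\nu)$ for all $a_\nu\in\mathbb F_q$. Zero entries are allowed. Any column $y$ can be made orthogonal by an element of $GL_r(\mathbb F_q)$: take a basis of the rows $a\in\mathbb F_q^r$ adapted to the filtration by $\deg(ay)$.

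**Lemma 2.4.** Let $x$ be a row and $y$ an orthogonal column, both of length $r$, and let $y_\nu\ne0$. Any $r$ consecutive integers include an $m$ such that
$$\deg(xy^{(m)})\ge\deg x_\nu+q^m\deg y_\nu.$$

**Proof.** Twisting $y$, we may assume that the integers are $0,\dots,r-1$. Let $W$ be the $\mathbb F_q$-span of the entries of $y$ with index different from $\nu$. Consider the $\mathbb F_q$-linear polynomial
$$p(t)=\prod_{w\in W}\frac{t-w}{y_\nu-w}=\sum_{m=0}^{r-1}p_mt^{q^m}.$$
By orthogonality, $\deg(y_\nu-w)=\max(\deg y_\nu,\deg w)$. Hence every factor of $p(y_\nu t)$ lies in $\mathcal O[t]$, so $\deg p_m\le-q^m\deg y_\nu$. Finally,
$$x_\nu=\sum_ix_ip(y_i)=\sum_mp_m\cdot xy^{(m)}.\qquad\square$$

The next lemma produces the constant $\lambda$. Put $\sigma=1/5$ if $q=n=2$, and $\sigma=\varepsilon$ otherwise.

**Lemma 2.5.** Let $b,b'\in[0,q-1]$, $\xi\le1+b$ and $\eta\le1+b'$. Consider the inequalities
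$$(\mathrm I_1)\quad q\xi+\eta\le0,\qquad\quad(\mathrm I_m)\quad q^m\xi+\eta\le q^m(1+b)-q^2\quad(m\ge2),$$
$$(\mathrm{II}_1)\quad\xi+q\eta\le0,\qquad\quad(\mathrm{II}_m)\quad\xi+q^m\eta\le q^m(1+b')-q^2\quad(m\ge2).$$
If $(\mathrm I_i)$ and $(\mathrm{II}_j)$ hold for some $i,j\ge1$ with $i+j\le2n$, then
$$\max(\xi-\sigma b,\ \xi/q,\ \xi/q^2)+\eta\le\lambda+(1-\sigma)b'.\tag{2.5.1}$$

**Proof.** *Case 1: $(q,n)\ne(2,2)$.* Here $\sigma=\varepsilon\le1/(q+2)$. Put $u=1+b-\xi\ge0$, $v=1+b'-\eta\ge0$ and
$$\Theta=\xi+\eta-\varepsilon b-(1-\varepsilon)b'=2+(1-\varepsilon)b+\varepsilon b'-u-v.$$
We first show that $\Theta\le\lambda$. Note that
$$\lambda=(1-\varepsilon)(q-1)+2-\varepsilon(q^2+1)\ge(1-\varepsilon)(q-1).$$

Suppose that $i,j\ge2$. The hypotheses read
$$q^iu+v\ge q^2+1+b',\qquad u+q^jv\ge q^2+1+b.$$
If $i<n$ or $j<n$, use the corresponding inequality and $q^{n-1}\le1/\varepsilon$. If $i=j=n$, add the two inequalities. In all cases
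$$u+v\ge\varepsilon\big(q^2+1+\min(b,b')\big).$$
Since $(1-\varepsilon)b+\varepsilon b'-\varepsilon\min(b,b')\le(1-\varepsilon)(q-1)$, we get $\Theta\le\lambda$.

Suppose that $i=1$ or $j=1$. Then $\xi+\eta\le(1-1/q)(1+b'')$, where $b''=b'$ or $b''=b$ respectively. Hence
$$\Theta\le(1-1/q)(1+b'')-\varepsilon b''\le(1-\varepsilon)(q-1)\le\lambda.$$

It remains to treat $\xi/q$ and $\xi/q^2$. If $\xi\ge q\varepsilon$, both are at most $\xi-\varepsilon b$, and we are done. Otherwise both are at most $\varepsilon$, and
$$\varepsilon+\eta-(1-\varepsilon)b'\le1+q\varepsilon\le\lambda.$$
The last inequality is equivalent to $\varepsilon\le1/(q+2)$.

*Case 2: $q=n=2$.* Here $\lambda=3/5$ and $b,b'\in[0,1]$. Consider the affine function $g(s)=s\xi+\eta-\frac45b'$. We need
$$g(1)\le\tfrac{3+b}5,\qquad g(\tfrac12)\le\tfrac35,\qquad g(\tfrac14)\le\tfrac35.$$
Since $(\mathrm I_2)$ implies $(\mathrm I_3)$ and $(\mathrm{II}_2)$ implies $(\mathrm{II}_3)$, three subcases suffice.

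(a) $i=j=2$. We have $g(4)\le4b-\frac45b'$ and $g(\frac14)\le\frac15b'$. Hence
$$g(1)=\tfrac45g(\tfrac14)+\tfrac15g(4)\le\tfrac45b,\qquad g(\tfrac12)=\tfrac23g(\tfrac14)+\tfrac13g(1)\le\tfrac25.$$

(b) $j=1$ and $i\in\{1,3\}$. We have $g(\frac12)\le-\frac45b'$ and $g(0)\le1+\frac15b'$, so $g(\frac14)\le\frac12$. If $i=1$, then $g(2)\le0$, so $g(1)\le0$. If $i=3$, then
$$g(1)=\tfrac{14}{15}g(\tfrac12)+\tfrac1{15}g(8)\le\tfrac{8b+4}{15}\le\tfrac{3+b}5.$$

(c) $i=1$ and $j=3$. We have $g(2)\le-\frac45b'$ and $g(\frac18)\le\frac12+\frac15b'$. Hence
$$g(\tfrac14)=\tfrac{14}{15}g(\tfrac18)+\tfrac1{15}g(2)\le\tfrac{7+2b'}{15}\le\tfrac35.$$
So $g\le\frac35$ on the whole interval $[\frac14,2]$. $\square$

**Proof of 2.1.** By the theorem on elementary divisors,
$$U_1B^{(-1)}U_2=\operatorname{diag}(d_1,\dots,d_n),\qquad U_1,U_2\in GL_n(\mathcal O).$$
Let $\ell_c$ be the rows of $U_1$ and $e_c$ the columns of $U_2$. Put
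$$b_c=\max(0,\deg d_c)\in[0,q-1],\qquad w_c=(1-\sigma)b_c.$$
Both $\ell_cB^{(-1)}$ and $B^{(-1)}e_c$ have degree $\le b_c$.

Since $f_B$ is additive, it suffices to treat the multiples of one vector $e_{c'}$. A change of basis of $V$ replaces $X,Y$ by $Xg,g^{-1}Y$, with $g\in GL_{2n}(\mathbb F_q)$. So we may assume that $y=Ye_{c'}$ is orthogonal. Let $y_\nu\ne0$, put $\eta=\deg y_\nu$, and let $t$ be the $\nu$-th column of $X$. By Lemma 2.3, it suffices to prove
$$\|t\|+\eta\le\lambda+w_{c'}.\tag{2.6}$$

Fix $c$. Put $x=\ell_cX^{(1)}$ and $\xi_c=\deg x_\nu$. We claim that (2.5.1) holds for $\xi=\xi_c$, $b=b_c$, $b'=b_{c'}$. We may assume $x_\nu\ne0$. The formulas
$$x=-\ell_cB^{(-1)}X-\ell_cX^{(-1)},\qquad y=-Y^{(-1)}B^{(-1)}e_{c'}-Y^{(-2)}e_{c'}$$
give $\xi_c\le1+b_c$ and $\eta\le1+b_{c'}$.

Next, $x^{(m)}y=\ell_c^{(m)}K_{m+1}e_{c'}$. For $m=1$ this has degree $\le0$. For $m\ge2$, use $K_{m+1}=-B^{(m-1)}K_m-K_{m-1}$ and (1.5) to get
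$$\deg(x^{(m)}y)\le q^mb_c+q^m-q^2.$$

Similarly, put $J_m=X^{(1)}Y^{(m)}$. By (2.2),
$$J_0=0,\qquad J_1=I_n,\qquad J_m=-J_{m-1}B^{(m-1)}-J_{m-2}.$$
So $\deg J_m\le q^{m+1}-q^2$. Thus $xy^{(m)}=\ell_cJ_me_{c'}^{(m)}$ has degree $\le0$ for $m=1$, and for $m\ge2$
$$\deg(xy^{(m)})\le q^mb_{c'}+q^m-q^2.$$

Since $xy=0$, the inequality of Lemma 2.4 fails for $m=0$. Let $-i<0<j$ be the nearest integers for which it holds. By that lemma, $i+j\le2n$. We have
$$q^i\xi_c+\eta\le\deg(x^{(i)}y),\qquad\xi_c+q^j\eta\le\deg(xy^{(j)}).$$
These inequalities imply $(\mathrm I_i)$ and $(\mathrm{II}_j)$, so the claim follows from Lemma 2.5.

Finally, write $t=\sum t_ce_c$. We have $\deg t=\max_c\xi_c/q$ and $\deg t^{(-1)}=\max_c\xi_c/q^2$. If $b_c=0$, then $\deg t_c+w_c\le\deg t$. If $b_c>0$, then
$$d_ct_c=\ell_cB^{(-1)}t=-\ell_ct^{(1)}-\ell_ct^{(-1)},$$
so $\deg t_c+w_c\le\max(\xi_c-\sigma b_c,\deg t^{(-1)})$. Therefore
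$$\|t\|\le\max_c\,\max(\xi_c-\sigma b_c,\ \xi_c/q,\ \xi_c/q^2),$$
and the claim gives (2.6). $\square$

We return to the normalization $\deg\theta=1$.

**Corollary 2.7.** If $\deg A<\rho_n$, then $M(A)$ is uniformizable.

**Proof.** By (2.0), we can choose $h>0$ in (1.4) with $\lambda h<1$. For any $z_0$, Proposition 2.1 gives a sequence with
$$\theta f_B(z_{m+1})=z_m,\qquad\|z_{m+1}\|\le\|z_m\|+\lambda h-1.$$
It tends to $0$, so some $z_m$ equals $\operatorname{Exp}(l)$. Then $z_0=\operatorname{Exp}(\theta^ml)$. $\square$

## 3. A t-motive without periods.

**Proposition 3.1.** There is $A$ with $\deg A=\rho_n$ and $L(M(A))=0$.

**Proof.** *Construction.* Indices $a$ are taken modulo $n$. Put $h=1/\lambda$ and $\delta=1/(q^n-2q+1)$, so that $(q+1)h=(q^n+1)\delta$. Define
$$\xi_a=h-q^a\delta\quad(0\le a<n),\qquad\kappa_a=\xi_a+q\xi_{a-1}.$$
Then $\kappa_0=0$, and $\kappa_a=(q^n+1-2q^a)\delta$ for $1\le a<n$. In particular $\kappa_1=1$, and $0<\kappa_a<1$ for $2\le a<n$.

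Put $\pi_1=\theta^{-1}$, and choose $\pi_a$ of degree $-\kappa_a$ for $2\le a<n$. Choose $\zeta\in\overline{\mathbb F}_q-\mathbb F_{q^n}$ and define
$$\zeta_0=\zeta,\qquad\zeta_a=\zeta_{a-1}^q-\pi_a\quad(1\le a<n),\qquad\pi_0=\zeta_{n-1}^q-\zeta_0.$$
Since $\pi_0\equiv\zeta^{q^n}-\zeta$, we have $\deg\pi_0=0$.

The cyclic system $u_au_{a-1}^q\pi_a=1$ has a solution, because elimination leaves one equation prescribing $u_0^{(-q)^n-1}$. Taking degrees gives a nonsingular linear system, whose solution is $\deg u_a=\xi_a$. Put
$$x_a=u_a(1,\zeta_a),\qquad G_a=\begin{pmatrix}x_a\\x_{a-1}^{(1)}\end{pmatrix}.$$
We have $\det G_a=\det G_{a-1}^{(1)}=1$. Hence $x_a+x_{a-2}^{(2)}$ is proportional to $x_{a-1}^{(1)}$:
$$x_a+\beta_ax_{a-1}^{(1)}+x_{a-2}^{(2)}=0,\qquad\beta_a=-\frac{u_a+u_{a-2}^{q^2}}{u_{a-1}^q}.\tag{3.2}$$
Put $s_a=q\xi_{a-1}-\xi_a$. Then $s_a=(q-1)h$ for $a\ne0$, and $s_0=-2(h-\delta)\in(-2h,0)$. Therefore
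$$\deg\beta_a\le\max(-s_a,\ qs_{a-1})\le(q^2-q)h.$$

Define an operator $f$ by
$$f(z)_a=z_a+\beta_az_{a-1}^q+z_{a-2}^{q^2}.$$
Its leading coefficient is a permutation matrix. By Lang's theorem, $f$ is conjugate under $GL_n(\overline{\mathbb F}_q)$ to some $f_B$, and $\deg B\le(q^2-q)/\lambda$. The corresponding $A$ has $\deg A\le\rho_n$. We show that $\theta f$ has no nonzero period. Corollary 2.7 then forces $\deg A=\rho_n$.

*Absence of periods.* Suppose that $l\ne0$ and $\operatorname{Exp}(l)=0$. Anderson's generating function
$$F=\sum_{m\ge0}\operatorname{Exp}(\theta^{-m-1}l)\,T^m$$
is nonzero, and its coefficients tend to $0$. We define the degree of such a series as the maximal degree of its coefficients. Since $\theta f(F)=TF$, we have
$$(1-T/\theta)F_a+\beta_aF_{a-1}^{(1)}+F_{a-2}^{(2)}=0.$$
Put $\psi_a=G_a^{-1}(F_a,F_{a-1}^{(1)})^t$. By (3.2),
$$G_a\psi_{a-1}^{(1)}=\big((1-T/\theta)F_a,\ F_{a-1}^{(1)}\big)^t.$$
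Equivalently,
$$\psi_{a-1}^{(1)}=(I_2-TR_a)\psi_a,\qquad R_a=\frac1{\theta\pi_a}\begin{pmatrix}\zeta_{a-1}^q\\-1\end{pmatrix}(1,\zeta_a).$$
The matrix $I_2-TR_a$ has coefficients in $\mathcal O$ and determinant $1-T/\theta$, so it preserves degrees. Hence $q\deg\psi_{a-1}=\deg\psi_a$. Going around the cycle, we find that all $\psi_a$ have degree $0$.

Reduce modulo the maximal ideal of $\mathcal O$. The $\psi_a$ become nonzero vectors of polynomials. All $R_a$ become zero except $R_1$, which becomes
$$R=\begin{pmatrix}\zeta^q\\-1\end{pmatrix}(1,\zeta^q),\qquad R^2=0.$$
So the reduction $\psi$ of $\psi_1$ satisfies
$$\psi^{(n)}=(I_2-TR)\psi,\qquad\psi=(I_2+TR)\psi^{(n)}.$$
Its leading coefficient $w\ne0$ therefore satisfies $Rw=Rw^{(n)}=0$. But $\ker R$ is spanned by $(\zeta^q,-1)^t$. Hence $\zeta\in\mathbb F_{q^n}$, a contradiction. $\square$

Corollary 2.7 and Proposition 3.1 prove 0.6(1).

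## 4. From torsion points to a Siegel matrix.

Now $n\ge1$. After the change of scale 1.3, the first assertion of 0.6(2) becomes

**Proposition 4.1.** There is a bijective analytic isometry $B\mapsto B^*$ of the ball $\deg B<(q^2-q)/(q+1)$, fixing $0$, such that the lattice of $\theta f_B$ is isomorphic to $\mathbb F_q[\theta]\cdot\ker f_{B^*}$.

**Proof.** Fix a rational $h$ with $0\le h<1/(q+1)$. Put $\beta=(q^2-q)h$ and $R=1-qh>h$. We work on the closed ball $\deg B\le\beta$.

*The lattice.* We have
$$\deg(\theta B)\le q-(q-1)R,\qquad\deg\theta\le q^2-(q^2-1)R.$$
Induction in (1.1) now gives $\deg C_i\le-(q^i-1)R$. This says that $\operatorname{Exp}$ has coefficients in $\mathcal O$ after conjugation by a scalar of degree $R$. So its inverse $\operatorname{Log}=\sum D_i\tau^i$ satisfies the same bounds. The two series are inverse isometries of the ball $\deg z<R$.

This ball contains $V$. Apply Lemma 1.2 to $\Lambda=\theta\operatorname{Log}V$, whose elements have degree $\le h+1$. There are no nonzero periods of degree $\le h$. Hence, with $P=\operatorname{Log}X$, the columns of $\theta P$ form a basis of $L$.

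*An equation for $P$.* We have $P=\alpha X+\alpha'X^{(1)}$, where
$$\alpha=I_n+\sum_{i\ge2}D_iK_i,\qquad\alpha'=\sum_{i\ge1}D_iK'_i.$$
Regard $C_i,D_i,K_i,K'_i$ as matrices over the Tate algebra of the ball $\deg B\le\beta$. Here $\deg$ means the maximum of the degree on the ball, and twisting raises functions to the power $q$. By (1.5),
$$\deg D_iK_i\le-(q^i-1)(R-h),\qquad\deg D_iK'_i\le-(q^i-1)(R-h)-\beta/q.$$
So both series converge in this algebra, $\alpha\equiv I_n$, and $\deg\alpha'<-\beta/q$. Further,
$$\begin{pmatrix}P\\P^{(1)}\end{pmatrix}=G\hat X,\qquad G=\begin{pmatrix}\alpha&\alpha'\\-\alpha'^{(1)}&\alpha^{(1)}-\alpha'^{(1)}B\end{pmatrix}.$$
The matrices $\equiv I_{2n}$ whose lower left block has degree $<-\beta$ form a group. It contains $G$, hence also $G^{(1)}=(E_{ij})$ and $G^{-1}=(H_{ij})$.

In the equality $P^{(2)}=E_{21}X^{(1)}+E_{22}X^{(2)}$, eliminate $X^{(2)}$ and express $X,X^{(1)}$ through $P,P^{(1)}$. We obtain $P^{(2)}+B_1P^{(1)}+B_0P=0$, where
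$$B_0=E_{22}H_{11}+(E_{22}B-E_{21})H_{21},\qquad B_1=E_{22}H_{12}+(E_{22}B-E_{21})H_{22}.$$
Thus $B_0\equiv I_n$ and $\deg(B_1-B)<\beta$.

The product $Q=\cdots B_0^{(4)}B_0^{(2)}B_0$ converges. It satisfies $Q\equiv I_n$ and $Q=Q^{(2)}B_0$. Put
$$X^*=QP,\qquad B^*=Q^{(2)}B_1(Q^{(1)})^{-1}.\tag{4.2}$$
Then $f_{B^*}(X^*)=0$. The $2n$ columns of $X^*$ are independent over $\mathbb F_q$, so they form a basis of $\ker f_{B^*}$. Therefore
$$L=\theta Q^{-1}\big(\mathbb F_q[\theta]\cdot\ker f_{B^*}\big).$$

*Bijectivity.* We have $\deg(B^*-B)<\beta$ in the Tate algebra. So $B\mapsto B^*-B$ is a strict contraction of the ball, and $B\mapsto B^*$ is a bijective isometry. The series $B^*$ does not depend on $h$, so we may let $h$ tend to $1/(q+1)$.

If $B=0$, then $D_i=0$ for odd $i$ and $K'_i=0$ for even $i$. Hence $\alpha'=0$ and $B^*=0$. $\square$

**4.3. Exactness in 0.6(2).** Choose $v\ne0$ so that the monic polynomial whose roots are $\mathbb F_qv+\mathbb F_q\theta v$ has the form $z^{q^2}+bz^q+z$. Its Newton polygon gives
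$$\deg v=-\frac q{q+1},\qquad\deg b=\frac{q^2-q}{q+1}.$$
So $bI_n$ lies in the closed ball, but $\ker f_{bI_n}$ generates a module of rank $n$ only. On the other hand, every t-motive in the closed ball has a lattice of rank $2n$, by 0.6(1) and Theorem 0.1. This completes the proof of 0.6(2).

**4.4. Proof of 0.6(3).** Fix $x_0$ with $x_0^{q^2-1}=-1$. By Hensel's lemma there is a unique matrix $X(B)$ of formal power series over $\overline{\mathbb F}_q$ in the entries of $B$ such that
$$f_B(X(B))=0,\qquad X(0)=x_0(I_n,\omega I_n).$$
For $\deg B<0$, its value is the only solution $\equiv X(0)$. Its columns form a basis of $V$, because their reductions are independent over $\mathbb F_q$. Write $X(B)=W\cdot(I_n,Z)$. Then $Z=Z(B)$ is a power series over $\overline{\mathbb F}_q$ with constant term $\omega I_n$.

Conversely, let $Z\equiv\omega I_n$, and look for $B$ and $W\equiv x_0I_n$ with $f_B(W(I_n,Z))=0$. This equation is equivalent to
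$$W=-W^{(2)}N,\qquad B=-(W+W^{(2)})(W^{(1)})^{-1},\tag{4.5}$$
where $N=(Z^{(2)}-Z^{(1)})(Z-Z^{(1)})^{-1}\equiv I_n$. The only solution is $W=x_0\cdots N^{(4)}N^{(2)}N$. Thus $B$ is a power series over $\overline{\mathbb F}_q$ in the entries of $Z-\omega I_n$, without constant term.

So $B\mapsto Z(B)$ is a bijection between the balls $\deg B<0$ and $\deg(Z-\omega I_n)<0$. Neither this map nor its inverse increases distances. Hence it is an isometry.

Apply the proof of 4.1 with $h=0$ and $X=X(B)$. In (4.2) we have $X^*\equiv X$, so $X^*=X(B^*)$. Therefore the basis $\theta\operatorname{Log}X(B)$ has Siegel matrix
$$\mathcal S(A)=Z(B^*)^t.$$
This basis depends analytically on $A$. In the original coordinates its value at $0$ is $y_0(I_n,\omega I_n)$, where $y_0$ generates the lattice of $\theta+\tau^2$ over $\mathbb F_{q^2}[\theta]$. Every such generator arises from some $x_0$. So $\mathcal S$ is the series of [GL]; for even $q$ we take this formula as its definition. Bijectivity and the formula for distances follow from 4.1 and 1.3.

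It remains to prove divergence. Restrict to $B=bI_n$. Then $B^*=b^*I_n$ and $\mathcal S=zI_n$, where $b^*$ and $z$ are power series in $b$. Put $w=(z^q-z)^{q-1}$. Formulas (4.5), applied to $B^*$, give $W^{q^2-1}=1/w$ and
$$(b^*)^{q+1}w^q=(w+1)^{q+1},\qquad w(0)=-1.$$
Suppose that $z$ converges on the disc $\deg b\le0$. Then this identity holds there, and it shows that $w$ has no zeros. So $w$ is a unit of the Tate algebra, whence $w\equiv w(0)=-1$. It follows that $\deg b^*<0$ on the whole closed disc. This contradicts $\deg b^*=\deg b$. $\square$

## 5. Neighborhood of an arbitrary t-motive.

Let $k\ge2$ and $r=kn$. A monic operator of degree $k$ is given by the $n\times(r-n)$ matrix $\mathbf A=(A_1,\dots,A_{k-1})$.

**Proposition 5.1.** Let $\mathbf A_0$ be uniformizable, and let $S_0$ be a Siegel matrix of its lattice. Then all $\mathbf A$ near $\mathbf A_0$ are uniformizable. There is an analytic isomorphism between neighborhoods of $\mathbf A_0$ and $S_0$ sending $\mathbf A$ to a Siegel matrix of its lattice.

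**Proof.** By (1.1), $q^{-i}\deg C_i\to-\infty$ uniformly on bounded sets of $\mathbf A$. So $\operatorname{Exp}_{\mathbf A}(z)$ is entire in $(\mathbf A,z)$. Its derivative in $z$ is $I_n$. Let the columns of $P_0$ be the basis defining $S_0$. The implicit function theorem gives an analytic $P=P(\mathbf A)$ with $P(\mathbf A_0)=P_0$ and $\operatorname{Exp}_{\mathbf A}(P)=0$.

*The columns of $P$ remain a basis.* For $\mathbf A$ near $\mathbf A_0$, we have $\deg P=\deg P_0$, and the columns of $X=\operatorname{Exp}_{\mathbf A}(P/\theta)$ remain independent over $\mathbb F_q$. By Lemma 1.2, $\mathbf A$ is uniformizable. It suffices to show that every period $l$ with $\deg l\le\deg P_0$ lies in $P\,\mathbb F_q[\theta]^r$.

Choose a ball $U$ about $0$ on which all these exponentials are bijective isometries. If $\mathbf A$ is close enough to $\mathbf A_0$, independently of $l$, then $\operatorname{Exp}_{\mathbf A_0}(l)\in U$. Hence $l\in P_0a+U$, where $a$ lies in a fixed finite subset of $\mathbb F_q[\theta]^r$. After shrinking the neighborhood, $Pa\in P_0a+U$ for all these $a$. Then $l-Pa$ is a period in $U$, so it is zero.

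*The derivative.* Consider
$$F=\sum_{m\ge0}\operatorname{Exp}(\theta^{-m-1}P)\,T^m=\sum_{i\ge0}\frac{C_iP^{(i)}}{\theta^{q^i}-T}.$$
Let $H$ have block rows $F^{(1)}(\theta),\dots,F^{(k-1)}(\theta)$. Differentiate $\sum C_iP^{(i)}=0$, using (1.1). Differentials of $q$-th powers vanish, so
$$dP=-d\mathbf A\cdot H.$$
Split $P=(P_1,P_2)$ and $H=(H_1,H_2)$ after $n$ columns. For $S^t=P_1^{-1}P_2$ we get
$$dS^t=-P_1^{-1}\,d\mathbf A\,(H_2-H_1S^t).$$
The last factor is a Schur complement in $\binom PH$. By the inverse function theorem, it suffices to show that $\binom PH$ is invertible.

Let $\Delta$ be the determinant of the matrix with block rows $F,\dots,F^{(k-1)}$. We have $\Delta(0)=\det\hat X\ne0$. The equation $\phi(F)=TF$ gives $\Delta^{(1)}=\pm(\theta-T)^n\Delta$. Put $\Omega=\prod_{i\ge0}(1-T/\theta^{q^i})$. Then
$$(\Omega^n\Delta)^{(1)}=\pm\theta^n\,\Omega^n\Delta.$$
The coefficients of $\Omega^n\Delta$ tend to $0$. So it is a nonzero constant times a nonzero element of $\mathbb F_q[T]$, and it does not vanish at $\theta$. Hence
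$$\det\binom PH=\big((\theta-T)^n\Delta\big)\big|_{T=\theta}\ne0.\qquad\square$$

The case $k=2$ is 0.6(4), so Theorem 0.6 is proved. For Corollary 0.7 we use two known results.

**Theorem 5.2** ([HJ], Theorem 3.34(b), with the comparison in Section 5 there). Let $\phi,\phi'$ define pure uniformizable t-motives of the same dimension and rank, with lattices $L,L'$. If $g\in M_n(\mathbb C_\infty)$ and $gL\subset L'$, then $\operatorname{Exp}'\circ\,g=u\circ\operatorname{Exp}$ for some $u\in M_n(\mathbb C_\infty\{\tau\})$.

The statement in [HJ] is full faithfulness up to isogeny. It gives such a $u$ for $a(\theta)g$, with some nonzero $a\in\mathbb F_q[T]$. That $u$ vanishes on $\ker a(\phi)=\operatorname{Exp}(a(\theta)^{-1}L)$. So it factors through the separable isogeny $a(\phi)$, which gives the form above. Applying it to $g$ and $g^{-1}$ gives Theorem 0.4.

**Theorem 5.3** ([CM], Theorem 1; for the "if" part see [NP], 4.5). A t-motive over $\mathbb C_\infty$ is pure if and only if, in some basis, some power of $\phi$ has an invertible leading coefficient.

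**5.4. Proof of Corollary 0.7.** Only openness remains. For $r=n$ all lattices are isomorphic, so let $r>n$. Let $\phi$ be pure and uniformizable, with Siegel matrix $S$. By Theorem 5.3, we may assume that $\psi=\phi^s$ is monic, of some degree $k$. It defines a uniformizable t-motive over $\mathbb F_q[T^s]$ of rank $kn=sr$, so $k\ge2$. We apply 5.1 and 5.2 with $\theta^s$ in place of $\theta$.

Let $S'$ be close to $S$, and put $P'=(I_n,S'^t)$. By Proposition 5.1 there is a monic uniformizable $\psi'$ whose lattice $L'$ has, up to a linear automorphism of $\mathbb C_\infty^n$, the $\mathbb F_q[\theta^s]$-basis
$$(P',\theta P',\dots,\theta^{s-1}P').$$
Hence $\theta L'\subset L'$. Let $\operatorname{Exp}'$ be the exponential of $\psi'$. By Theorem 5.2 there is $\phi'\in M_n(\mathbb C_\infty\{\tau\})$ with $\operatorname{Exp}'\circ\,\theta=\phi'\circ\operatorname{Exp}'$.

The constant term of $\phi'$ is $\theta I_n$, and $\phi'^s=\psi'$. So $\phi'$ defines a t-motive, which is pure by Theorem 5.3. Its exponential is $\operatorname{Exp}'$. Hence it is uniformizable, and its lattice $L'$ has Siegel matrix $S'$. $\square$
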